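\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\GK}{\Gamma_K}
\newcommand{\Ginf}{\Gamma_\infty}
\newcommand{\Sig}{\mathfrak{S}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m[p^\infty]}
\newcommand{\vphi}{\varphi}
\newcommand{\Ver}{\mathsf{V}}
\newcommand{\tr}{^{\mathsf{T}}}
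\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}

\title[Classification of $p$-divisible groups]
{The classification of $p$-divisible groups\\ via ramification and periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\OO_K$ be a complete discrete valuation ring of mixed characteristic $(0,p)$
whose residue field $k$ is perfect. We give a short proof, valid also for $p=2$,
of the classification of $p$-divisible groups and finite flat group schemes over
$\OO_K$ by Frobenius modules over $W(k)[[u]]$. It includes exactness and the
comparisons with Galois representations and Dieudonn\'e crystals. Like Kim and
Liu, we start from Kisin's classification up to isogeny. The equivalence then
follows from Fontaine's ramification bound for group schemes killed by $p$, and
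the crystalline comparison from a computation with two period matrices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $p$ is any prime, $k$ is a perfect field of characteristic $p$,
$W=W(k)$, and $K$ is a totally ramified extension of $W[1/p]$ of finite degree
$e$. Take a uniformizer $\pi$ of $K$, and let $E(u)\in W[u]$ be its minimal
polynomial, scaled so that $E(0)=p$. Let $K_\infty\subset\Kbar$ be generated over
$K$ by a compatible system $(\pi_n)$ of $p^n$th roots of $\pi$. Write
$\Ginf\subset\GK$ for the absolute Galois groups of $K_\infty$ and $K$. The ring
$\Sig=W[[u]]$ carries the Frobenius lift $\vphi$ with $\vphi(u)=u^p$. Finite flat
group schemes are always commutative of $p$-power order.

Our subject is the following theorem, conjectured by Breuil \cite{Bre98}. Kisin
modules and their Galois representations $T^*$ are recalled in \S\ref{sec:kisin},
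and the precise form of the theorem is given in \S\ref{sec:statements}.

\begin{thm}\label{thm:intro}
There is an anti-equivalence $G\mapsto\gM_G$ from $p$-divisible groups over
$\OO_K$ to free Kisin modules, and an anti-equivalence $H\mapsto\gM_H$ from finite
flat group schemes over $\OO_K$ to torsion Kisin modules. Both functors and their
quasi-inverses are exact. There are natural $\Ginf$-equivariant isomorphisms
\[
T_pG\cong T^*(\gM_G),\qquad H(\Kbar)\cong T^*(\gM_H),
\]
and $\gM_G$ and $\gM_H$ determine the Dieudonn\'e crystals of $G$ and $H$.
\end{thm}

For odd $p$, the case of group schemes killed by $p$ is due to Breuil
\cite{Bre98,Bre00} and the general case to Kisin \cite{Kis06}. For $p=2$, Kisin
obtained the classification up to isogeny \cite{Kis06}, and then integrally under
a connectedness hypothesis \cite{Kis09}. The remaining case was settled
independently by Kim \cite{Kim12}, Lau \cite{Lau14,Lau19} and Liu \cite{Liu13}. We
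follow Kim's formulation. Kim and Liu start from Kisin's isogeny theorem. Lau
instead develops Dieudonn\'e displays at the prime $2$. His theory, like the later
ones of prismatic Dieudonn\'e crystals \cite{ALB23} and sheared displays
\cite{HL26}, treats much more general base rings, about which we prove nothing.

The isogeny theorem leaves two questions of integrality.
\begin{itemize}
\item A free Kisin module gives a $\Ginf$-stable lattice in $V_pG=T_pG[1/p]$ for
some $G$. Is this lattice $\GK$-stable?
\item The Kisin module and the Dieudonn\'e crystal of $G$ give two lattices in one
module over $S[1/p]$, where $S$ is Breuil's ring. Are they equal?
\end{itemize}
The prime $2$ is harder because Fontaine's element $t$ is divisible by $2$ in
$A_{\mathrm{cris}}$, so that the lattice in $V_pG$ defined by the crystal can be
larger than $T_pG$. Kim writes the $\GK$-action on this larger lattice by means of
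a monodromy operator. He then controls the discrepancy using the
multiplicative-unipotent filtration of a Kisin module and results of \cite{Kis09}.
Liu answers the first question by constructing a $\GK$-action and identifying it
through his theory of $(\vphi,\hat G)$-modules.

We also start from the isogeny theorem, but need none of these tools. For the
first question no Galois action has to be constructed. The extension $K(\pi_1)/K$
is more ramified than any field cut out by a finite flat group scheme killed by
$p$, and so $\Ginf$ and $\GK$ act on the points of such a group scheme through the
same finite group. By induction, \emph{every} $\Ginf$-stable lattice in $V_pG$ is
$\GK$-stable. For the second question we embed both lattices in
$\Hom(T_pG,A_{\mathrm{cris}})$. One inclusion is evident modulo Fontaine's ideal
$I^{[1]}$, and the divided Frobenius removes the error term. Duality gives the
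other inclusion.

Several ideas are borrowed. The closest precedent for the first argument is
Abrashkin's \cite{Abr10}. For odd $p$, he deduced from Fontaine's bound Breuil's
theorem that restriction to $\Ginf$ is fully faithful on finite flat
representations. We apply the same bound to subgroups, and so obtain essential
surjectivity. Ozeki \cite{Oze13} has related results on stable lattices in higher
weight, proved with $(\vphi,\hat G)$-modules. The ideal $I^{[1]}$ and the element
$\gt$ below were used for questions of integrality by Liu \cite[\S3.2]{Liu10}. From
Kim \cite{Kim12} we take the order of the argument, the use of duality to reverse
an inclusion, and the deduction of exactness from the crystalline comparison. The
passage to finite flat group schemes through isogenies is Kisin's
\cite[\S2.3]{Kis06}.

The results we quote are collected in \S\ref{sec:kisin}, \S\ref{sec:breuil} and
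Theorem~\ref{thm:ram}. We state the main results in \S\ref{sec:statements} and
complete their proofs in \S\ref{sec:proofs}. No case of the integral
classification is assumed, even for odd $p$.

\section{Review: Kisin theory}\label{sec:kisin}

\begin{defn}
A \emph{Kisin module} is a finitely generated $\Sig$-module $\gM$ with a
$\vphi$-semilinear endomorphism $\vphi$ whose linearization
$\Phi:\vphi^*\gM\to\gM$ has cokernel killed by $E$. We require $\gM$ to be either
\emph{free} over $\Sig$, or \emph{torsion}, meaning killed by a power of $p$ and
without $u$-torsion. An \emph{isogeny} is an injective morphism of free Kisin
modules whose cokernel is killed by a power of $p$.
\end{defn}

In both cases $E$ is a nonzerodivisor on $\gM$ and $\Phi$ is injective (compare
ranks, or lengths after inverting $u$). The cokernel of an isogeny has projective
dimension at most one, so it is a torsion Kisin module.

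Let $C$ be the completion of $\Kbar$, let $R=\varprojlim_{x\mapsto x^p}\OO_C/p$,
and let $C^\flat$ be the fraction field of $R$. Let $\theta:W(R)\to\OO_C$ be the
usual surjection. Embed $\Sig$ in $W(R)$ by $u\mapsto[(\pi_n)]$. Then $\Ginf$ fixes
$\Sig$, and $E$ generates $\ker\theta$. According as $\gM$ is free or torsion,
define the $\Ginf$-module
\[
T^*(\gM)=\Hom_{\Sig,\vphi}(\gM,W(R))\quad\text{or}\quad
T^*(\gM)=\Hom_{\Sig,\vphi}(\gM,W(R)\otimes\Qp/\Zp).
\]
One gets the same groups from the subring $\Sig^{\mathrm{ur}}$ of $W(R)$ used in
\cite{Kis06,Kim12}. This and the next proposition are in
\cite[A.1.2, B.1.8]{Fon90}.

\begin{prop}[Fontaine]\label{prop:fontaine}
Let $\gM$ be a free Kisin module with basis $m_1,\dots,m_d$.
\begin{enumerate}
\item Every $\Sig$-linear $\vphi$-equivariant map $\gM\to W(C^\flat)$ lands in
$W(R)$. The $\Zp$-module $T^*(\gM)$ has a basis $\tau_1,\dots,\tau_d$, and the
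\emph{period matrix} $\Pi=(\tau_i(m_j))$ lies in $\GL_d(W(C^\flat))$.
\item For an isogeny $\gM'\subset\gM$, the natural map
$T^*(\gM')/T^*(\gM)\to T^*(\gM/\gM')$ is bijective.
\end{enumerate}
\end{prop}

If $B$ is the matrix of $\vphi$ on $\gM$, then $\vphi(\Pi)=\Pi B$.

\begin{thm}[Kisin]\label{thm:kisin}\hfill
\begin{enumerate}
\item \cite[Proposition~2.1.12]{Kis06} The functor $T^*$ is fully faithful on free
Kisin modules.
\item \cite[Lemma~2.1.15]{Kis06} If $\gM$ is free, every $\Ginf$-stable lattice in
$T^*(\gM)[1/p]$ is $T^*(\gM')$ for a free Kisin module $\gM'$ with
$\gM'[1/p]=\gM[1/p]$.
\item \cite[Lemma~2.3.4]{Kis06} Every torsion Kisin module is the cokernel of an
isogeny.
\end{enumerate}
\end{thm}

We also use three classical facts about group schemes over $\OO_K$. The functor
$T_p$ from $p$-divisible groups to $\Zp[\GK]$-modules is fully faithful
\cite[\S4.2]{Tat67}. Every finite flat group scheme embeds in a $p$-divisible group
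\cite[Th\'eor\`eme~3.1.1]{BBM82}. Finally, a $\GK$-stable subgroup of $H(\Kbar)$ is
the group of points of a unique finite flat closed subgroup scheme of $H$, its
\emph{closure} \cite[\S2.1]{Ray74}.

\section{Review: Breuil modules and periods}\label{sec:breuil}

\subsection*{The rings}
Let $S$ and $A=A_{\mathrm{cris}}$ be the $p$-adically completed divided power
envelopes of $\Sig$ and $W(R)$ along $(E)$. Let $\Fil^1S$ and $\Fil^1A$ be the
kernels of $S\to\OO_K$ and $\theta:A\to\OO_C$. The Frobenius lift $\vphi$ extends
to both rings, and $\vphi_1=\vphi/p$ is defined on $\Fil^1$. We have $S\subset A$
and
\begin{equation}\label{eq:sat}
S[1/p]\cap A=S.
\end{equation}
Indeed, $S/p$ and $A/p$ are free over $k[u]/u^{ep}$ and $R/u^{ep}$ on the same
divided powers of $u^e$, so $S/p\to A/p$ is injective.

The ring $A$ is a local domain with residue field $\bar k$, and every element of
its maximal ideal $\m$ is nilpotent modulo $p$. The map $W(R)\to W(\bar k)$ extends
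to a map $\nu:A\to W(\bar k)$ commuting with $\vphi$ and $\GK$.

Fix a generator $\epsilon$ of $\Zp(1)\subset R^\times$. Put $\mu=[\epsilon]-1$ and
$t=\log[\epsilon]$, so that $\vphi(t)=pt$. For $n\ge0$ put
$t^{\{n\}}=t^n/(p^qq!)$, where $q=\lfloor n/(p-1)\rfloor$. The following facts hold
for every $p$ \cite[5.1.3, \S5.2]{Fon94}.
\begin{itemize}
\item One has $tA=\mu A$.
\item If $a\in W(R)$ and $\theta(\vphi^n(a))=0$ for all $n\ge0$, then
$a\in\mu W(R)$.
\item The $t^{\{n\}}$ lie in $A$, and every element of $A$ is a sum
$\sum_{n\ge0}a_nt^{\{n\}}$ with $a_n\in W(R)$ tending $p$-adically to $0$.
\end{itemize}
Set $t_0=t$ if $p$ is odd and $t_0=t/2$ if $p=2$. Then $t_0\in\Fil^1A$ and
$\vphi_1(t_0)=t_0$. Set
\[
I=I^{[1]}=\{a\in A:\vphi^n(a)\in\Fil^1A\text{ for all }n\ge0\}.
\]

\begin{lem}\label{lem:I}
We have $A/I=W(R)/\mu$ and $\vphi_1(I)\subset t_0A$.
\end{lem}

\begin{proof}
The closed ideal $I$ contains $\mu$ and the $t^{\{n\}}$ with $n\ge1$. Hence it
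consists of the sums above with $a_0\in\mu W(R)$, which gives the first claim. For
the second, note that $\vphi_1(\mu A)=\vphi_1(tA)\subset tA$. For $n\ge1$ we have
$\vphi_1(t^{\{n\}})=r_n\,t\,t^{\{n-1\}}$, where $r_n=p^{n-2}/q$ if $n=(p-1)q$, and
$r_n=p^{n-1}$ if $p-1$ does not divide $n$. Since $v_p(q)\le q-1$, we get
$r_n\in\Zp$ for odd $p$ and $2r_n\in\Zp$ for $p=2$.
\end{proof}

\begin{lem}\label{lem:t}
There is $\gt\in W(R)$ with $\vphi(\gt)=E\gt\in\mu W(R)^\times$ and
$\theta(\gt)\ne0$, on which $\Ginf$ acts by the cyclotomic character $\chi$.
\end{lem}

\begin{proof}
Both $E$ and $\xi=\mu/\vphi^{-1}(\mu)$ generate $\ker\theta$. As $C^\flat$ is
algebraically closed, we can solve $\vphi(v)/v=E/\xi$ with $v\in W(R)^\times$,
successively modulo powers of $p$. Take $\gt=v\,\vphi^{-1}(\mu)$. Only the Galois
action needs checking. For $g\in\Ginf$ the ratio $g\gt/\gt\in W(C^\flat)^\times$ is
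fixed by $\vphi$, so it lies in $\Zp^\times$. Thus the unit $\lambda=\vphi(\gt)/t$
of $A$ satisfies $g\lambda\in\Zp^\times\lambda$. From
$\vphi(\lambda)=\vphi_1(E)\lambda$ and $E(0)=p$ we get $\nu(\lambda)\in\Zp^\times$.
Hence $\nu(g\lambda)=\nu(\lambda)$, and so $g\lambda=\lambda$.
\end{proof}

\subsection*{The Breuil module of a Kisin module}
For a Kisin module $\gM$ put $\M(\gM)=S\otimes_{\vphi,\Sig}\gM$, with Frobenius
$\vphi\otimes\vphi$. Let $\Fil^1\M(\gM)$ be the inverse image of
$\Fil^1S\otimes_\Sig\gM$ under $1\otimes\Phi:\M(\gM)\to S\otimes_\Sig\gM$. On it put
$\vphi_1=(\vphi_1\otimes1)\circ(1\otimes\Phi)$, which is $\vphi/p$ when $\gM$ is
free. Since $S=\Sig+\Fil^1S$, the module $\Fil^1\M(\gM)$ is the sum of
$\Fil^1S\cdot\M(\gM)$ and the image of $\Phi^{-1}(E\gM)$. As
$\Phi^{-1}(E\gM)\cong\gM$ functorially, a surjection of Kisin modules induces a
surjection on $\Fil^1$.

For free $\gM$ there is a $\Ginf$-equivariant injection
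\begin{equation}\label{eq:iota}
T^*(\gM)\to\Hom_{S,\vphi,\Fil^1}(\M(\gM),A),\qquad
\tau\mapsto\bigl(s\otimes m\mapsto s\,\vphi(\tau(m))\bigr).
\end{equation}
The corresponding map $\M(\gM)\to\Hom(T^*(\gM),A)=A^d$ has matrix $\vphi(\Pi)$.

\subsection*{Dieudonn\'e crystals}
We recall the standard properties of the contravariant Dieudonn\'e crystal $\DD$;
see \cite[\S\S3, 4.2, 5.3]{BBM82}, \cite[Lemma~A.2]{Kis06} and \cite[\S6]{Fal99}.
Let $G$ be a $p$-divisible group of height $d$ over $\OO_K$. Then $M_G=\DD(G)(S)$ is
free of rank $d$ over $S$ and has a Frobenius $\vphi$. The inverse image
$\Fil^1M_G$ of the Hodge filtration satisfies $\vphi(\Fil^1M_G)\subset pM_G$, and
$\vphi_1(\Fil^1M_G)$ generates $M_G$.

If $H\subset G$ is finite flat, then $M_H=\DD(H)(S)$ is the cokernel of
$M_{G/H}\to M_G$. We give it the induced $\Fil^1$ and $\vphi_1$. Base change along
$S\to W$, $u\mapsto0$, turns $M_G$ and $M_H$ into the classical Dieudonn\'e modules
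of the special fibres.

An element $\tau\in T_pG$ is a map $\Qp/\Zp\to G$ over $\OO_C$. It induces
$\tau^*:A\otimes_SM_G\to A$, respecting $\vphi$ and $\Fil^1$. These maps form the
\emph{period map}
\[
A\otimes_SM_G\to\Hom(T_pG,A)=A^d.
\]
We write $P_G$ for its matrix in chosen bases of $M_G$ and $T_pG$.

Let $G^\vee$ be the Cartier dual. There is a perfect pairing between $\DD(G)$ and
$\DD(G^\vee)$, functorial in $G$. Let $\omega$ be the generator of $\DD(\Gm)$ dual
to $1\in\DD(\Qp/\Zp)$. With a suitable choice of sign, $\epsilon^*\omega=t$. An
element $\sigma\in T_pG^\vee$ gives $\sigma^\vee:G\to\Gm$ over $\OO_C$, and we put
\[
x_\sigma=(\sigma^\vee)^*\omega\in A\otimes_SM_G.
\]
By functoriality, $\sigma^*$ is the pairing with $x_\sigma$, and
$\tau^*x_\sigma=\langle\tau,\sigma\rangle\,t$, where
$\sigma^\vee\tau=\epsilon^{\langle\tau,\sigma\rangle}$. So the period map sends each
$x_\sigma$ into $tA^d$, and in dual bases
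\begin{equation}\label{eq:Pdual}
P_G\,P_{G^\vee}\tr=t\cdot1_d.
\end{equation}
In particular the period map is injective.

\subsection*{The classification up to isogeny}
Say that $G$ and a free Kisin module $\gM$ are \emph{associated} if there is an
$S$-linear isomorphism $M_G[1/p]\cong\M(\gM)[1/p]$ respecting $\vphi$ and $\Fil^1$.

\begin{thm}\label{thm:isog}
The following hold for every $p$.
\begin{enumerate}
\item \textup{(Fontaine, Faltings \cite[Theorem~7]{Fal99})} The map
$\tau\mapsto\tau^*$ is a $\Ginf$-equivariant isomorphism
$V_pG\cong\Hom_{S,\vphi,\Fil^1}(M_G,A)[1/p]$.
\item \textup{(Kisin \cite[Theorem~2.2.7, Proposition~A.6]{Kis06})} Every $G$ is
associated with some $\gM$, and every free $\gM$ is associated with some $G$.
\end{enumerate}
\end{thm}

Part (2) is the only information we take from \cite{Kis06} about the relation
between Kisin modules and group schemes.

\section{Statement of the main results}\label{sec:statements}

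If $G$ and $\gM$ are associated, then \eqref{eq:iota} and
Theorem~\ref{thm:isog}(1) make $T^*(\gM)$ a $\Ginf$-stable lattice in $V_pG$. By
Theorem~\ref{thm:kisin}(2) we may change $\gM$ inside $\gM[1/p]$ so that this
lattice is $T_pG$. Thus every $G$ has a free Kisin module $\gM_G$ with a
$\Ginf$-isomorphism $T^*(\gM_G)\cong T_pG$. By Theorem~\ref{thm:kisin}(1), such a
pair is unique up to unique isomorphism and is contravariant in $G$. In particular
$G\mapsto\gM_G$ is the functor of \cite{Kim12}.

The construction also gives an isomorphism
\[
c_G:M_G[1/p]\to\M(\gM_G)[1/p]
\]
that respects $\vphi$, $\Fil^1$ and the maps to $\Hom(T_pG,A[1/p])$. These maps are
injective and natural in $G$, so $c_G$ is natural. If $\Pi_G$ is the period matrix
of $\gM_G$ and $X_G$ is the matrix of $c_G$, then
\begin{equation}\label{eq:X}
P_G=\vphi(\Pi_G)\,X_G,\qquad X_G\in\GL_d(S[1/p]).
\end{equation}

\begin{thm}\label{thm:classif}
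The functor $G\mapsto\gM_G$ is an anti-equivalence from $p$-divisible groups over
$\OO_K$ to free Kisin modules, and $T^*(\gM_G)\cong T_pG$ naturally as
$\Ginf$-modules.
\end{thm}

\begin{prop}\label{prop:dieu}\hfill
\begin{enumerate}
\item The map $c_G$ restricts to an isomorphism $\DD(G)(S)\cong\M(\gM_G)$ respecting
$\vphi$, $\Fil^1$ and $\vphi_1$.
\item A complex $0\to G'\to G\to G''\to0$ of $p$-divisible groups is exact if and
only if $0\to\gM_{G''}\to\gM_G\to\gM_{G'}\to0$ is exact.
\end{enumerate}
\end{prop}

\begin{cor}\label{cor:ff}
There is an anti-equivalence $H\mapsto\gM_H$ from finite flat group schemes over
$\OO_K$ to torsion Kisin modules with the following properties, in which all
isomorphisms are natural.
\begin{enumerate}
\item $H(\Kbar)\cong T^*(\gM_H)$ as $\Ginf$-modules.
\item If $H\subset G$, then $\gM_H\cong\gM_G/\gM_{G/H}$. In particular
$\gM_G\cong\varprojlim_n\gM_{G[p^n]}$.
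\item $\DD(H)(S)\cong\M(\gM_H)$, respecting $\vphi$, $\Fil^1$ and $\vphi_1$.
\item Proposition~\ref{prop:dieu}(2) also holds when all three groups are finite
flat, and when only $G'$ is.
\end{enumerate}
\end{cor}

These statements contain Theorem~4.1, Proposition~4.2 and Corollary~4.3 of
\cite{Kim12}. Together with the recovery of a crystal from its value on $S$,
explained at the end of \S\ref{sec:proofs}, they give Theorem~\ref{thm:intro}. The
equivalence rests on a fact that does not mention Kisin modules.

\begin{prop}\label{prop:key}
If $H$ is a finite flat group scheme over $\OO_K$, then every $\Ginf$-stable
subgroup of $H(\Kbar)$ is $\GK$-stable.
\end{prop}

Applying this to the graph of a homomorphism gives the following result of Breuil
\cite[Theorem~3.4.3]{Bre02} and Kim \cite[Corollary~4.4]{Kim12}.

\begin{cor}\label{cor:full}
For finite flat $H$ and $H'$, every $\Ginf$-equivariant homomorphism
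$H(\Kbar)\to H'(\Kbar)$ is $\GK$-equivariant.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:classif}, given Proposition~\ref{prop:key}]
By Corollary~\ref{cor:full}, a $\Ginf$-equivariant map $T_pG\to T_pG'$ is
$\GK$-equivariant modulo every $p^n$, hence $\GK$-equivariant. Full faithfulness now
follows from Tate's theorem and Theorem~\ref{thm:kisin}(1).

Let $\gM$ be free, and choose $G$ associated with it. After scaling, $T^*(\gM)$ is a
$\Ginf$-stable lattice $T$ with $T_pG\subset T\subset p^{-n}T_pG$ for some $n$. The
subgroup $T/T_pG$ of $G[p^n](\Kbar)$ is $\GK$-stable by Proposition~\ref{prop:key}.
Let $H$ be its closure. Then $T_p(G/H)=T$, so $\gM\cong\gM_{G/H}$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection*{Ramification: proof of Proposition~\ref{prop:key}}
We number the upper ramification groups as in \cite[Chapter~IV]{Ser79}. Fontaine's
indices are larger by one.

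\begin{thm}[{Fontaine \cite[Th\'eor\`eme~A]{Fon85}}]\label{thm:ram}
If $H$ is a finite flat group scheme over $\OO_K$ killed by $p$, then $\GK^v$ acts
trivially on $H(\Kbar)$ for all $v>\frac{ep}{p-1}-1$.
\end{thm}

\begin{lem}\label{lem:image}
If $H$ is killed by $p$, then $\Ginf$ and $\GK$ have the same image in the
automorphism group of $H(\Kbar)$.
\end{lem}

\begin{proof}
Let $L/K$ be the Galois extension cut out by $H(\Kbar)$. We first show that no
uniformizer $\varpi$ of $K$ is a $p$th power in $L$. Put $K'=K(\zeta_p)$ and
$N=K'(\varpi^{1/p})$. The ramification index $e'$ of $K'/K$ is prime to $p$. So
$N/K'$ is totally ramified of degree $p$, and $N$ has a uniformizer
$z=b\,\varpi^{a/p}$ with $b\in K'$ and $p\nmid a$. For $1\ne g\in\Gal(N/K')$ the
ratio $gz/z$ is a primitive $p$th root of unity, so
\[
v_N(gz/z-1)=\frac{pee'}{p-1}=:i.
\]
The lower ramification groups of $N/K$ therefore have order $pe'$ in index $0$ and
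order $p$ in indices $1,\dots,i$. The Herbrand function sends $i$ to
$i/e'=ep/(p-1)$. Thus $\GK^{ep/(p-1)}$ acts nontrivially on $N$, whereas it acts
trivially on $L$ by Theorem~\ref{thm:ram}. So $L$ does not contain $N$, the Galois
closure of $K(\varpi^{1/p})$, and the claim follows.

Taking $\varpi=\pm\pi$, we see that $\pi$ is not a $p$th power in $L$, and that for
$p=2$ it is not of the form $-4y^4$ with $y\in L$. These conditions imply that
$X^{p^n}-\pi$ is irreducible over $L$ for all $n$ \cite[VI, Theorem~9.1]{Lan02}.
Hence $L\cap K_\infty=K$, and $\Ginf\to\Gal(L/K)$ is surjective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $J\ne0$ be a $\Ginf$-stable subgroup, and argue by induction on its order, for
all $H$ at once. Lemma~\ref{lem:image}, applied to the closure of $H(\Kbar)[p]$,
shows that $J[p]$ is $\GK$-stable. Let $H_1$ be the closure of $J[p]$. By induction
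$J/J[p]\subset(H/H_1)(\Kbar)$ is $\GK$-stable, and hence so is $J$.
\end{proof}

This completes the proof of Theorem~\ref{thm:classif}.

\subsection*{Dieudonn\'e crystals: proof of Proposition~\ref{prop:dieu}(1)}
We first record the analogue of \eqref{eq:Pdual} for Kisin modules.

\begin{lem}\label{lem:dual}
For dual bases of $T_pG$ and $T_pG^\vee$, and a suitable basis of $\gM_{G^\vee}$,
we have $\Pi_G\,\Pi_{G^\vee}\tr=\gt\cdot1_d$.
\end{lem}

\begin{proof}
Let $B$ be the matrix of $\vphi$ on $\gM_G$. Let $\gM'$ be the free Kisin module
with matrix $B'=E\,(B\tr)^{-1}$. The matrix $\Pi'=\gt\,(\Pi_G\tr)^{-1}$ lies in
$\GL_d(W(C^\flat))$ and satisfies $\vphi(\Pi')=\Pi'B'$. By
Proposition~\ref{prop:fontaine}(1), its rows form a basis of $T^*(\gM')$. If
$g\in\Ginf$ and $g\Pi_G=U\Pi_G$, then $g\Pi'=\chi(g)(U\tr)^{-1}\Pi'$. So these rows
transform like the dual basis of $T_pG^\vee=\Hom(T_pG,\Zp(1))$. By the uniqueness
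of $\gM_{G^\vee}$ we may take $\gM_{G^\vee}=\gM'$ and $\Pi_{G^\vee}=\Pi'$.
\end{proof}

Write $\Pi=\Pi_G$ and $Q=\vphi(\Pi)=\Pi B$. We compare the two submodules
\[
\Lambda=P_GA^d\qquad\text{and}\qquad\Lambda'=QA^d
\]
of $A^d$. By Lemmas~\ref{lem:dual} and \ref{lem:t},
\begin{equation}\label{eq:mu}
\mu W(R)^d\subset QW(R)^d,\qquad\text{and hence}\qquad tA^d\subset\Lambda'.
\end{equation}
Let $\vphi$ and $\vphi_1$ act coordinatewise on $A^d$ and $(\Fil^1A)^d$. The period
map identifies $A\otimes_SM_G$ with $\Lambda$, compatibly with $\vphi$. Let
$\Lambda^1\subset\Lambda$ be the $A$-span of $\Fil^1M_G$. Then
$\Lambda^1\subset(\Fil^1A)^d$, and $\vphi_1(\Lambda^1)$ generates $\Lambda$. The
first three steps prove $\Lambda\subset\Lambda'$.

\medskip\noindent
\emph{Step 1: the effect of $\vphi_1$.} Let $\fa\subset\Fil^1A$ be an ideal. We
claim that
\begin{equation}\label{eq:phi1}
\vphi_1\bigl((\Lambda'+\fa A^d)\cap(\Fil^1A)^d\bigr)
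\subset\Lambda'+\vphi_1(\fa)A^d.
\end{equation}
It suffices to show that $\vphi_1(y)\in\Lambda'$ for
$y\in\Lambda'\cap(\Fil^1A)^d$. Since $Q=\Pi B$, we can write $y=\Pi a$ with
$a\in A^d$. The matrix $\theta(\Pi)$ is invertible over $C$, by
Lemma~\ref{lem:dual} and $\theta(\gt)\ne0$. Hence $\theta(a)=0$, and
$\vphi_1(y)=Q\,\vphi_1(a)\in\Lambda'$.

Applying \eqref{eq:phi1} to $\Lambda^1$ gives the implication
\begin{equation}\label{eq:improve}
\Lambda\subset\Lambda'+\fa A^d\quad\Longrightarrow\quad
\Lambda\subset\Lambda'+\vphi_1(\fa)A^d.
\end{equation}

\medskip\noindent
\emph{Step 2: the inclusion modulo $t_0$.} By Lemma~\ref{lem:I} and \eqref{eq:mu},
\[
A^d/(\Lambda'+IA^d)=W(R)^d/QW(R)^d.
\]
This group has no $p$-torsion, because $Q$ is injective on $(W(R)/p)^d=R^d$. The
image of $\Lambda$ in it is killed by a power of $p$, by \eqref{eq:X}, and is
therefore zero. So $\Lambda\subset\Lambda'+IA^d$. Now \eqref{eq:improve} and
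Lemma~\ref{lem:I} give
\begin{equation}\label{eq:t0}
\Lambda\subset\Lambda'+t_0A^d.
\end{equation}
For odd $p$ this says $\Lambda\subset\Lambda'$, by \eqref{eq:mu}.

\medskip\noindent
\emph{Step 3: the remaining factor of $2$.} Let $p=2$, and put
\[
\Lambda''=\Lambda\cap(\Lambda'+t_0\m A^d).
\]
By \eqref{eq:t0} it contains $\m\Lambda$. So $U=\Lambda''/\m\Lambda$ is a subspace
of $\bar\Lambda=\Lambda/\m\Lambda$, which is the Dieudonn\'e module of
$G_{\bar k}[p]$. Let $\Ver$ be its Verschiebung. We check two properties of $U$.

(a) \emph{$U$ contains $\Ver^d\bar\Lambda$.} Write $G_{\bar k}=\Gm^r\times G_1$,
where $G_1$ has no multiplicative part. Then $\Ver^d\bar\Lambda$ is spanned by the
pullbacks of $\omega$ under the $r$ projections to $\Gm$. Each projection lifts to
some $\sigma^\vee$, because $T_pG^\vee$ surjects onto the Tate module of the \'etale
quotient of $G^\vee$. So $\Ver^d\bar\Lambda$ is spanned by classes of elements
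$x_\sigma$. These elements lie in $tA^d\subset\Lambda'$, hence in $\Lambda''$.

(b) \emph{If $\bar x\in\bar\Lambda$ and $\Ver\bar x\in U$, then $\bar x\in U$.} As
$\vphi_1(\Lambda^1)$ generates $\Lambda$ and $\bar k$ is perfect, $\bar x$ is the
class of $\vphi_1(y)$ for some $y\in\Lambda^1$. On the Dieudonn\'e module
$W(\bar k)\otimes_{\nu,A}\Lambda$ we have $\Ver\vphi=p$, so the class of $y$ is
$\Ver\bar x$. Thus $y\in\Lambda''$. Since $\vphi_1(t_0\m)\subset t_0\m$,
\eqref{eq:phi1} gives $\vphi_1(y)\in\Lambda''$.

Together, (a) and (b) give $U=\bar\Lambda$, that is, $\Lambda''=\Lambda$. As
$\Lambda$ is finitely generated, $\Lambda\subset\Lambda'+t_0\fb A^d$ for a finitely
generated ideal $\fb\subset\m$. By \eqref{eq:improve},
\[
\Lambda\subset\Lambda'+t_0\,\vphi^n(\fb)A^d\qquad\text{for all }n\ge0.
\]
The generators of $\fb$ are nilpotent modulo $2$, so $\vphi^n(\fb)\subset2A$ for
large $n$. Hence $\Lambda\subset\Lambda'+tA^d=\Lambda'$.

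\medskip\noindent
\emph{Step 4: duality.} We have shown that $X_G$ has entries in $A$, for every $G$.
By \eqref{eq:Pdual}, \eqref{eq:X} and Lemma~\ref{lem:dual},
\[
X_{G^\vee}\tr=\frac{t}{\vphi(\gt)}\,X_G^{-1},
\]
and $t/\vphi(\gt)$ is a unit of $A$. So $X_G^{-1}$ also has entries in $A$, and
$X_G\in\GL_d(S)$ by \eqref{eq:sat}. Thus $c_G(M_G)=\M(\gM_G)$. On both sides the
quotient by $\Fil^1$ has no $p$-torsion, so this isomorphism respects $\Fil^1$ and
$\vphi_1$. \qed

\subsection*{Exactness: proof of Proposition~\ref{prop:dieu}(2)}
The complex $G^\bullet$ is exact if and only if its special fibre is exact, by
flatness and Nakayama's lemma. The special fibre is exact if and only if its complex
of Dieudonn\'e modules is exact. By part (1), that complex is the Frobenius twist of
$\gM_{G^\bullet}/u$. Finally, a complex of finitely generated $\Sig$-modules without
$u$-torsion is exact if and only if it is exact modulo $u$, by the long exact
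cohomology sequence and Nakayama's lemma. \qed

\subsection*{Finite flat group schemes: proof of Corollary~\ref{cor:ff}}
We define $\gM_H$ as a submodule of
\[
\cF(H)=\Hom(H(\Kbar),W(R)\otimes\Qp/\Zp).
\]
An element of $\gM_G$ is a linear map $T_pG\to W(R)$, so it gives a map
$G(\Kbar)\to W(R)\otimes\Qp/\Zp$. Any homomorphism $j:H\to G$ therefore induces an
$\Sig$-linear, $\vphi$-equivariant map $r_j:\gM_G\to\cF(H)$.

Suppose that $j$ is a closed immersion. Then $r_j(m)=0$ if and only if $m$ maps the
lattice $T_p(G/H)\supset T_pG$ into $W(R)$. Since $\Pi_{G/H}$ is invertible over
$W(C^\flat)$ and $\Sig[1/p]\cap W(C^\flat)=\Sig$, this means
\begin{equation}\label{eq:ker}
\ker r_j=\gM_{G/H}.
\end{equation}
Put $\gM_H=\im r_j$, a torsion Kisin module.

\medskip\noindent
\emph{Functoriality.} Let $j':H\to G'$ be any homomorphism to a $p$-divisible group.
Put $G''=(G\times G')/H$, where $H$ is embedded by $(j,j')$. The sequence
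$0\to G'\to G''\to G/H\to0$ is exact, so $\gM_{G''}\to\gM_{G'}$ is surjective. By
\eqref{eq:ker}, $\gM_{G''}$ consists of the pairs $(m,m')$ with
$r_j(m)+r_{j'}(m')=0$. Hence $\im r_{j'}\subset\im r_j$. This shows that $\gM_H$ does
not depend on $j$, and that pullback along any $H\to H'$ carries $\gM_{H'}$ into
$\gM_H$.

\medskip\noindent
\emph{Properties \textup{(1)--(4)}.} Property (2) is \eqref{eq:ker}. By
Proposition~\ref{prop:fontaine}(2), the evaluation map $H(\Kbar)\to T^*(\gM_H)$ is
bijective. This gives (1), and shows that the functor is faithful.

The isomorphisms $c_G$ and $c_{G/H}$ induce an isomorphism $c_j:M_H\to\M(\gM_H)$ of
cokernels. It respects $\vphi$, $\Fil^1$ and $\vphi_1$, since on both sides these are
induced from $G$. Let $f:H\to H'$ be a homomorphism and $j':H'\to G'$ a closed
immersion. If $f$ extends to $G\to G'$, then $c_j$ and $c_{j'}$ are compatible with
$f$, by the naturality of $c_G$. In general use $j''=(j,j'f):H\to G\times G'$. The
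first projection shows that $c_{j''}=c_j$, and the second projection extends $f$. So
$c_j$ is natural and, taking $f=\mathrm{id}$, independent of $j$. This is (3).

Given (3), the proof of Proposition~\ref{prop:dieu}(2) applies without change and
gives (4).

\medskip\noindent
\emph{Fullness.} Let $\alpha:\gM_{H'}\to\gM_H$ be a morphism. Put
$f=T^*(\alpha):H(\Kbar)\to H'(\Kbar)$, so that $\alpha(m)=m\circ f$. The graph of $f$
is $\GK$-stable by Proposition~\ref{prop:key}. Let $Z\subset H\times H'$ be its
closure. The projection $Z\to H$ identifies $\cF(Z)$ with $\cF(H)$. Computing
$\gM_Z$ from embeddings $H\subset G$ and $H'\subset G'$, we find
\[
\gM_Z=\gM_H+\alpha(\gM_{H'})=\gM_H.
\]
By (4), $Z\to H$ is an isomorphism. So $Z$ is the graph of a homomorphism
$H\to H'$, and this homomorphism induces $\alpha$.

\medskip\noindent
\emph{Essential surjectivity.} By Theorems~\ref{thm:kisin}(3) and
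\ref{thm:classif}, a torsion Kisin module $\gM$ is the cokernel of an isogeny
$\gM_{G'}\to\gM_G$ induced by some $G\to G'$. Let $H\subset G$ be the closure of the
finite group $T_pG'/T_pG$. Then $G'\cong G/H$ by Tate's theorem, and
$\gM\cong\gM_H$ by (2). \qed

\subsection*{Recovering the crystals}
This last argument is standard; compare \cite[Lemma~3.2.1]{Bre02}. Let $M$ be $M_G$
or $M_H$. The crystal is determined by $M$ together with its connection
\cite[Theorem~6.6]{BO78}, which we view as an operator $\nabla$ over $d/du$. Since
Frobenius is horizontal,
\[
\nabla\circ\vphi_1=u^{p-1}\,\vphi\circ\nabla\qquad\text{on }\Fil^1M.
\]
This holds first for $M_G$, and then for its quotient $M_H$. The difference $\delta$
of two such operators is $S$-linear and satisfies the same relation. As
$\vphi_1(\Fil^1M)$ generates $M$, an inclusion $\delta(M)\subset u^aM$ implies
$\delta(M)\subset u^{pa+p-1}M$. Since $u^a\to0$ $p$-adically in $S$, we get
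$\delta=0$. So $\nabla$ is determined by $(M,\vphi,\Fil^1,\vphi_1)$. By
Proposition~\ref{prop:dieu}(1) and Corollary~\ref{cor:ff}(3), it is therefore
determined by the Kisin module. This completes the proof of
Theorem~\ref{thm:intro}. \qed

\end{document}
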